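# A communication-optimal primal-dual method for conic constrained distributed optimization over unknown time-varying networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of a sum of private composite convex functions, subject to private conic constraints, over a time-varying network. Aybat and Yazdandoost Hamedani showed that $\mathcal O(1/\epsilon^{1+1/p})$ communication rounds suffice on compact domains. Later methods reduce the overhead to a logarithmic factor. We remove the overhead altogether. Our method needs $\mathcal O(\chi/\epsilon+\chi\log^2N)$ rounds, where $\chi$ is the mixing time of the network and $N$ is its size, and the agents know neither quantity. Links may be directed and domains may be unbounded. A lower bound shows that the term $\chi/\epsilon$ is optimal among span methods. When $\chi$ is known, the additive term disappears, and the numbers of gradient evaluations and matrix-vector products are optimal as well. The upper bounds extend to resource sharing constraints.

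## 1 Introduction

Let $\mathcal N=\{1,\dots,N\}$, $N\ge2$, be a set of nodes that communicate in synchronous rounds. In round $t$, messages travel along the edges of a possibly directed graph $\mathcal G^t$. Node $i$ holds a private cost $\Phi_i=\rho_i+f_i$ on $\mathbb R^n$. Here $\rho_i$ is proper, closed and convex with a computable prox map, and $f_i$ is convex with an $L_i$-Lipschitz gradient, $L_i>0$. The nodes want to solve

$$\min_{x\in\mathbb R^n}\ \sum_{i\in\mathcal N}\Phi_i(x)\quad\text{s.t.}\quad A_ix-b_i\in\mathcal K_i,\quad i\in\mathcal N. \tag{1}$$

Each $\mathcal K_i$ is a closed convex cone. Only node $i$ knows $(A_i,b_i,\mathcal K_i)$, together with a positive bound $\sigma_i\ge\|A_i\|$. It can project onto $\mathcal K_i$, but not onto its feasible set. Sections 2 and 3 treat (1) when the mixing time of the network is known and unknown, respectively. Section 4 treats the resource sharing problem

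$$\min_{\xi_1,\dots,\xi_N}\ \sum_{i\in\mathcal N}\Phi_i(\xi_i)\quad\text{s.t.}\quad\sum_{i\in\mathcal N}(B_i\xi_i-b_i)\in\mathcal K. \tag{2}$$

Private constraints arise whenever local data define the feasible set, as in a support vector machine whose samples are spread over the nodes. In mobile or unreliable networks, communication is expensive, and the mixing time depends on links that have not yet appeared. One therefore wants a method that communicates as little as possible without being told how good the network is.

### 1.1 Previous Work

Aybat and Yazdandoost Hamedani [1] solve (1) in $\mathcal O(1/\epsilon)$ rounds on a static graph. For time-varying undirected graphs and compact domains, they use $k^{1/p}$ averaging rounds in iteration $k$. This gives $\mathcal O(1/\epsilon^{1+1/p})$ rounds without knowledge of the network, with a constant that grows with $p$ [1, Theorem 3.2]. Their Theorem 4.1 gives the same order for (2), given a bound on a dual solution.

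Their later papers cover directed graphs and nonlinear resource constraints [2], and strongly convex objectives [3]. With a known contraction factor, $k$ iterations there cost $\mathcal O(k\log k)$ rounds. The inexact ADMM of Khatana and Salapaka [4], for constrained problems on directed graphs, also spends $\mathcal O(k\log k)$ rounds to reach error $\mathcal O(1/k)$. In all of these methods the averaging must become more accurate as the iterations proceed.

Rates without this overhead are known on time-varying graphs for more regular problems. They cover smooth objectives [5, 6], strongly convex objectives with a common regularizer [7], and the dual error of strongly convex problems with coupled constraints [8]. The closest result is that of Kovalev, Borodich, Gasnikov and Feoktistov [9], who prove matching upper and lower bounds of order $\chi/\epsilon$ for unconstrained Lipschitz objectives. Their method is tuned using $\chi$ and needs gossip matrices with zero row and column sums. Their Lipschitz assumption excludes private constraints. On static graphs, communication and local work are counted separately in [10, 11], and under affine constraints in [12, 13].

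We borrow several tools. Our local routine runs the accelerated scheme of [14] on several clocks. It is a form of gradient sliding [10, 11, 16], and it uses one proximal term per clock, as Zhang and Jaillet do [15]. The warm start in Section 2 is dynamic average consensus [17], which was combined with proximal steps on static graphs in [18]. We also use push-sum [19], and max/min consensus as a stopping device [20].

**Contribution.** Let $R$ bound the norm of a stacked primal solution. Let $\Lambda$ and $\Upsilon$ bound the norms of the multipliers of the consensus and conic constraints.

1. Without knowledge of the network, we solve (1) in $\mathcal O(\chi\Theta/\epsilon+\chi\log^2N)$ rounds (Theorem 3.1). This holds for every choice of the method's parameters. The constant $\Theta$ does not involve the network, $L_i$ or $\sigma_i$, and it equals $21R\Lambda$ for balanced parameters. Neither compactness nor bidirectional links are needed.
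2. When $\chi$ is known, one run uses $\mathcal O(\chi R\Lambda/\epsilon)$ rounds. Node $i$ computes $\mathcal O(1+R\sqrt{L_i/\epsilon})$ gradients and $\mathcal O(1+\sigma_iR\Upsilon/\epsilon)$ matrix-vector products (Corollary 2.4). Each of the three orders is optimal for span methods (Section 5).
3. Both algorithms extend to (2), with no bound on the dual solution as an input (Theorem 4.1).

To our knowledge, these are the first $\mathcal O(1/\epsilon)$ communication bounds for (1) and (2) on general time-varying networks, even for known $\chi$. We also know of no earlier method that attains the order $\chi/\epsilon$ without knowing $\chi$, even in the absence of constraints.

### 1.2 Preliminary

**Notations.** Norms are Euclidean or spectral. We write $d_{\mathcal K}$ for the distance to a cone $\mathcal K$, $\mathcal K^\circ$ for its polar cone, and $\mathcal P_{\mathcal K}$ for the projection onto it. Bold letters are stacked vectors, such as $\mathbf x=[x_i]_{i\in\mathcal N}$, and $\Phi(\mathbf x)=\sum_i\Phi_i(x_i)$. An $N\times N$ matrix $W$ acts on a stacked vector as $W\otimes I$. We put $J=\frac1N\mathbf 1\mathbf 1^\top$ and $P=I-J$, so that $\|P\mathbf x\|$ is the distance to consensus. All nodes start from a common point, taken to be the origin.

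We first describe the computation inside a node. The node builds a piecewise constant path on $(0,1]$ and returns the mean of that path. Each of its oracles is called on its own grid.

**Definition 1.** Let $g$ be convex with an $\ell$-Lipschitz gradient, let $M\ge1$ be an integer, and let $x:(0,1]\to\mathbb R^n$ be piecewise constant. Put $s_j=\frac{j(j+1)}{M(M+1)}$. For $1\le j\le M$, let $p_j$ and $\bar p_j$ be the means of $x$ over $(s_{j-1},s_j]$ and $(0,s_j]$, and put $p_0=\bar p_0=0$. The *$M$-step model* of $\nabla g$ is given, for $s\in(s_{j-1},s_j]$, by

$$F_g(s,w)=\nabla g(\hat p_j)+\frac{2\ell}{j}(w-p_{j-1}),\qquad \hat p_j=\frac{s_{j-1}\bar p_{j-1}+(s_j-s_{j-1})p_{j-1}}{s_j}.$$

On this interval the model depends only on the path up to $s_{j-1}$.

Fix an integer $K\ge1$, a common parameter $\gamma>0$, and private parameters $\kappa_i>0$. Define the penalty

$$h_i(x)=\tfrac{\kappa_iK}{4}\,d_{\mathcal K_i}(A_ix-b_i)^2 .$$

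Its gradient $\frac{\kappa_iK}{2}A_i^\top\mathcal P_{\mathcal K_i^\circ}(A_ix-b_i)$ is Lipschitz with constant $\kappa_iK\sigma_i^2/2$. Node $i$ uses the $G_i$-step model of $\nabla f_i$ and the $S_i$-step model of $\nabla h_i$, where

$$G_i=\Big\lceil\sqrt{2L_iK/\gamma}\,\Big\rceil,\qquad S_i=\Big\lceil\sigma_iK\sqrt{\kappa_i/\gamma}\,\Big\rceil. \tag{3}$$

In its *$k$-th local step*, the node is given a center $c_i^{k-1}$. For $s\in(\frac{k-1}K,\frac kK]$, it defines $x_i(s)$ as the solution $w$ of

$$0\in\partial\rho_i(w)+F_{f_i}(s,w)+F_{h_i}(s,w)+\gamma(w-c_i^{k-1}). \tag{4}$$

It returns the mean $x_i^k$ of the path over this interval.

The three grids cut $(0,1]$ into at most $G_i+S_i+K$ cells. On each cell, (4) does not depend on $s$ and is solved by one prox evaluation, so the path can be computed from left to right. The $K$ local steps together evaluate $\nabla f_i$ exactly $G_i$ times and $\nabla h_i$ exactly $S_i$ times.

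**Theorem 1.1.** *Let $\bar x_i=\frac1K\sum_{k=1}^Kx_i^k$. For any centers, and any $w\in\operatorname{dom}\rho_i$ with $A_iw-b_i\in\mathcal K_i$,*

$$\Phi_i(\bar x_i)+h_i(\bar x_i)-\Phi_i(w)\le\frac\gamma K\Big(2\|w\|^2+\sum_{k=1}^K\langle c_i^{k-1}-x_i^k,\ x_i^k-w\rangle\Big). \tag{5}$$

The proof is in the appendix. The next two sections show how to choose the centers.

As in [1], we assume that a saddle point exists, which holds under Slater's condition. Precisely, (1) has a solution $x^*$ with value $\Phi^*$, and there are $\theta_i^*\in\mathcal K_i^\circ$ and $\boldsymbol\lambda^*$ with $J\boldsymbol\lambda^*=0$ such that

$$\mathcal L(\mathbf x):=\Phi(\mathbf x)+\sum_i\langle\theta_i^*,A_ix_i-b_i\rangle+\langle\boldsymbol\lambda^*,\mathbf x\rangle\ge\Phi^*\quad\text{for all }\mathbf x. \tag{6}$$

Let $\mathbf x^*=\mathbf 1\otimes x^*$. Fix positive numbers $R\ge\|\mathbf x^*\|$, $\Lambda\ge\|\boldsymbol\lambda^*\|$ and $\Upsilon_i\ge\|\theta_i^*\|$, and put $\Upsilon^2=\sum_i\Upsilon_i^2$. We measure suboptimality, consensus violation and infeasibility together by

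$$\operatorname{Err}(\mathbf x)=|\Phi(\mathbf x)-\Phi^*|+\omega(\mathbf x),\qquad\omega(\mathbf x)=\Lambda\|P\mathbf x\|+\sum_i\Upsilon_i\,d_{\mathcal K_i}(A_ix_i-b_i).$$

These are the quantities estimated in [1, Theorem 3.2]. Since $\langle\theta,w\rangle\le\|\theta\|d_{\mathcal K}(w)$ for $\theta\in\mathcal K^\circ$, we have

$$\Phi^*\le\mathcal L(\mathbf x)\le\Phi(\mathbf x)+\omega(\mathbf x). \tag{7}$$

## 2 Dynamic Network Topology with Known Mixing Time

A *time-respecting walk* stays in place or follows one edge of $\mathcal G^t$ in each round $t$.

**Assumption 2.1.** There is a number $\chi\ge1$, the *mixing time*, with the following property. In every window of $q$ consecutive rounds, the nodes can multiply a stacked vector by a matrix $W$, depending on the window, such that

1. $W\mathbf 1=\mathbf 1$ and $\mathbf 1^\top W=\mathbf 1^\top$;
2. $W_{ij}\ne0$ only if the window contains a time-respecting walk from $j$ to $i$;
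3. $\|W-J\|\le2^{-q/\chi}$ whenever $q\ge\chi$.

**Lemma 2.1.** *Assumption 2.1 holds in the following cases.*

*(a) Weight matrices $V^t$ supported on $\mathcal G^t$ and the diagonal have unit row and column sums, and every product $W$ of $q$ consecutive ones satisfies $\|W-J\|\le C\alpha^q$, where $C\ge1$ and $0<\alpha<1$. One can take $\chi=\max\{1,\log(2C)/\log(1/\alpha)\}$.*

*(b) For some $\nu$, the union of any $\nu$ consecutive directed graphs is strongly connected, and each node knows its current out-degree.*

*In neither case does applying $W$ require a global parameter.*

The proof is in the appendix. Case (a) contains the network model of [1], in which $|W_{ij}-1/N|\le\Gamma\alpha^q$ for constants $\Gamma\ge1$ and $\alpha<1$; see [1, Lemma 3.1] and [21].

With exact averaging, consensus ADMM would use the centers $\mathbf c^k=J(\mathbf u^k+\mathbf x^k)-\mathbf u^k$, where $\mathbf u^k=\sum_{l\le k}\mathbf x^l$. The vector $\gamma P\mathbf u^k$ is its multiplier. In [1], every averaging call starts from a vector that contains the multiplier. The disagreement in that vector need not vanish, which is why the calls must get longer. We instead keep a running estimate $\mathbf z^k$ of $J(\mathbf u^k+\mathbf x^k)$ and add only the increment to it.

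> **Algorithm 1** $(K,q,\gamma,\{\kappa_i\})$
>
> Initialization: $\mathbf x^0=\mathbf u^0=\mathbf z^0=\mathbf c^0=0$.
>
> Step $k$ $(1\le k\le K)$:
> 1. Each node computes $x_i^k$ by the local step (4).
> 2. $\mathbf z^k\leftarrow W_k(\mathbf z^{k-1}+2\mathbf x^k-\mathbf x^{k-1})$, where $W_k$ uses the next $q$ rounds.
> 3. $\mathbf u^k\leftarrow\mathbf u^{k-1}+\mathbf x^k$ and $\mathbf c^k\leftarrow\mathbf z^k-\mathbf u^k$.
>
> Output: $\bar{\mathbf x}=\mathbf u^K/K$.

The next lemma shows that the averaging error is absorbed by negative terms that the exact iteration already has.

**Lemma 2.2.** *Let lines 2 and 3 be driven by an arbitrary sequence $\mathbf x^1,\dots,\mathbf x^K$. Put*

$$\mathbf r^k=\mathbf c^{k-1}-\mathbf x^k,\qquad D=\sum_{k=1}^K\big(\|J(\mathbf x^k-\mathbf x^{k-1})\|^2+\|P\mathbf x^k\|^2\big).$$

*For every $q$ we have $\sum_kJ\mathbf r^k=-J\mathbf x^K$. If $q\ge4\chi$, then also*

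$$\sum_{k=1}^K\langle\mathbf r^k,\mathbf x^k\rangle+\tfrac12\|J\mathbf x^K\|^2+\tfrac12\|P\mathbf u^K\|^2\le-\tfrac3{10}D, \tag{8}$$

*and, for all $k\le K$,*

$$\|\mathbf x^k\|\le\sqrt{KD},\qquad\|P\mathbf u^k\|\le\sqrt{KD},\qquad\|\mathbf r^k\|\le\tfrac65\sqrt{KD}. \tag{9}$$

*Proof.* Since $JW_k=J$, induction gives $J\mathbf z^k=J(\mathbf u^k+\mathbf x^k)$. With $\mathbf e^k=P\mathbf z^k$, we get $\mathbf c^k=J\mathbf x^k-P\mathbf u^k+\mathbf e^k$. Hence

$$\mathbf r^k=J(\mathbf x^{k-1}-\mathbf x^k)-P\mathbf u^k+\mathbf e^{k-1}. \tag{10}$$

Applying $J$ and summing over $k$ proves the first claim. Next, we have the identities

$$2\langle J(\mathbf x^{k-1}-\mathbf x^k),\mathbf x^k\rangle=\|J\mathbf x^{k-1}\|^2-\|J\mathbf x^k\|^2-\|J(\mathbf x^k-\mathbf x^{k-1})\|^2,$$

$$-2\langle P\mathbf u^k,\mathbf x^k\rangle=\|P\mathbf u^{k-1}\|^2-\|P\mathbf u^k\|^2-\|P\mathbf x^k\|^2.$$

Together with (10), they show that the left side of (8) equals $-\frac12D+\sum_k\langle\mathbf e^{k-1},P\mathbf x^k\rangle$.

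Let $q\ge4\chi$, so that $\|W_k-J\|\le1/16$. Because $PW_k=(W_k-J)P$,

$$\|\mathbf e^k\|\le\tfrac1{16}\big(\|\mathbf e^{k-1}\|+2\|P\mathbf x^k\|+\|P\mathbf x^{k-1}\|\big).$$

Put $Z^2=\sum_{k=1}^K\|\mathbf e^k\|^2$ and $X^2=\sum_{k=1}^K\|P\mathbf x^k\|^2$. Since $\mathbf e^0=\mathbf x^0=0$, Minkowski's inequality gives $Z\le(Z+3X)/16$, that is, $Z\le X/5$. Thus $\sum_k\langle\mathbf e^{k-1},P\mathbf x^k\rangle\le X^2/5\le D/5$, which proves (8).

By Cauchy–Schwarz, $\|J\mathbf x^k\|^2\le K(D-X^2)$ and $\|P\mathbf u^k\|^2\le KX^2$. This gives the first two bounds in (9). The first two terms of (10) are orthogonal, so their sum has squared norm at most $(D-X^2)+KX^2\le KD$. Since $\|\mathbf e^{k-1}\|\le\sqrt D/5$, the third bound follows. ∎

We state the error bound under a weaker inequality than (8), which the nodes will be able to test in Section 3.

**Theorem 2.3.** *Suppose that a run of Algorithm 1, with any $q\ge1$, satisfies*

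$$\sum_{k=1}^K\langle\mathbf r^k,\mathbf x^k\rangle+\tfrac14\|J\mathbf x^K\|^2+\tfrac14\|P\mathbf u^K\|^2\le0. \tag{11}$$

*Then*

$$\operatorname{Err}(\bar{\mathbf x})\le\frac\Theta K,\qquad\Theta:=3\gamma R^2+\frac{9\Lambda^2}\gamma+\sum_i\frac{9\Upsilon_i^2}{\kappa_i}. \tag{12}$$

*Condition (11) holds whenever $q\ge4\chi$.*

*Proof.* The last statement follows from (8). By the first claim of Lemma 2.2, by (11), and by $\langle J\mathbf x^K,\mathbf x^*\rangle\le\frac14\|J\mathbf x^K\|^2+R^2$,

$$\sum_k\langle\mathbf r^k,\mathbf x^k-\mathbf x^*\rangle=\sum_k\langle\mathbf r^k,\mathbf x^k\rangle+\langle J\mathbf x^K,\mathbf x^*\rangle\le R^2-\tfrac{K^2}4\|P\bar{\mathbf x}\|^2.$$

Put $\Delta=\Phi(\bar{\mathbf x})-\Phi^*$ and $d_i=d_{\mathcal K_i}(A_i\bar x_i-b_i)$. Summing (5) over $i$ with $w=x^*$ yields

$$\Delta+\frac{\gamma K}4\|P\bar{\mathbf x}\|^2+\sum_i\frac{\kappa_iK}4d_i^2\le\frac{3\gamma R^2}K. \tag{13}$$

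By (7), $\Delta\ge-\omega(\bar{\mathbf x})$, and therefore $\operatorname{Err}(\bar{\mathbf x})\le\Delta+3\omega(\bar{\mathbf x})$. Now combine (13) with

$$3\Lambda\|P\bar{\mathbf x}\|\le\frac{\gamma K}4\|P\bar{\mathbf x}\|^2+\frac{9\Lambda^2}{\gamma K},\qquad3\Upsilon_id_i\le\frac{\kappa_iK}4d_i^2+\frac{9\Upsilon_i^2}{\kappa_iK}.\qquad∎$$

**Corollary 2.4.** *Given $\epsilon>0$, choose*

$$q=\lceil4\chi\rceil,\qquad K=\Big\lceil\frac{16R\Lambda}\epsilon\Big\rceil,\qquad\gamma=\frac{K\epsilon}{9R^2},\qquad\kappa_i=\frac{27\Upsilon^2}{K\epsilon}.$$

*Then Algorithm 1 reaches $\operatorname{Err}(\bar{\mathbf x})\le\epsilon$ within $80\chi R\Lambda/\epsilon$ rounds. Node $i$ evaluates $\nabla f_i$ at most $\lceil R\sqrt{18L_i/\epsilon}\,\rceil$ times. It applies each of $A_i$, $A_i^\top$ and $\mathcal P_{\mathcal K_i^\circ}$ at most $\lceil16\sigma_iR\Upsilon/\epsilon\rceil$ times.*

*Proof.* The three terms of $\Theta/K$ are at most $\epsilon/3$, $81\epsilon/256$ and $\epsilon/3$. The output does not use $\mathbf z^K$, so $(K-1)q\le80\chi R\Lambda/\epsilon$ rounds suffice. The other counts follow from (3). ∎

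**Remark 2.1.** For unconstrained $M$-Lipschitz costs one can take $\Lambda=\sqrt NM$. After dividing the objective by $N$, the corollary recovers the communication bound of [9], using prox maps in place of subgradients. In general, $\Lambda$ only has to bound the multiplier at one solution.

## 3 Dynamic Network Topology with Unknown Mixing Time

Now the nodes share only the round counter and $\gamma$. Since (11) certifies a run for every $q$, they can guess $q$ and test the guess afterwards. Two difficulties arise. Condition (11) involves global sums, which the nodes cannot compute exactly. Moreover, without a bound on $N$ or $\chi$, a node never knows whether a message has reached everyone. We use a test whose unanimous acceptance is correct on every network, and a fixed schedule that repairs early disagreements.

To *flood the maximum* of some vectors, each node repeatedly replaces its vector by the coordinatewise maximum of that vector and the ones it receives. Minima are flooded in the same way.

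Each node keeps an output and a *record* $(j,K,\hat u)$ of the last run it accepted. Both are initially zero, and the zero record is called *empty*.

> **Algorithm 2** $(\gamma,\{\kappa_i\})$
>
> Stage $j$ $(j\ge0)$: put $T=2^j$. Each line takes exactly $T$ rounds.
> 1. Flood the maximum and the minimum of the records. A node whose two results differ empties its record. A node then sets $K=1$ if its record is empty, and otherwise $K=\min\{4K^{\rm rec},T\}$, where $K^{\rm rec}$ is its recorded value.
> 2. Run Algorithm 1 from scratch with this $K$ and $q=T/K$.
> 3. Multiply $\mathbf u^K$ by the matrix $W$ of the current window.
> 4. Flood the maximum of the result. Node $i$ obtains $\hat u_i$.
> 5. Form $Q_i=\sum_{k=1}^K\langle r_i^k,x_i^k\rangle+\frac14\|x_i^K\|^2+\frac14\|u_i^K-\hat u_i\|^2$. Multiply $Q=[Q_i]_{i\in\mathcal N}$ by the matrix $W$ of the current window.
> 6. Flood the maximum of the result. A node that obtains a value $\le0$ *accepts*: its record becomes $(j,K,\hat u_i)$ and its output becomes $\bar x_i$.

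Every $K$ is a power of two, so $q$ is an integer. Messages contain $\mathcal O(n)$ numbers. In early stages the nodes may choose different values of $K$. Each node then follows its own schedule in line 2 and replaces undefined quantities by zero. The analysis allows the results of such a run to be arbitrary.

**Theorem 3.1.** *Suppose that (6) and Assumption 2.1 hold. Let $\gamma,\kappa_i>0$ be arbitrary, and let $\Theta$ be as in (12). For every $t\ge48\chi\log_2(10N)$, the outputs $\mathbf x^{\rm out}(t)$ of Algorithm 2 after $t$ rounds satisfy*

$$\operatorname{Err}\big(\mathbf x^{\rm out}(t)\big)\le\Theta\,\max\left\{\frac{384\chi}t,\ \Big(\frac{96\chi\log_2(10N)}t\Big)^2\right\}. \tag{14}$$

*In particular, the error is at most $\epsilon$ for all*

$$t\ \ge\ \frac{384\,\chi\Theta}\epsilon+12\chi\log_2^2(10N). \tag{15}$$

**Remark 3.1.** The choice $\gamma=\Lambda/R$, $\kappa_i=\Upsilon^2/(R\Lambda)$ gives $\Theta=21R\Lambda$. These ratios do not depend on the graphs. They are unchanged when $R$, $\Lambda$ and $\Upsilon$ are divided by $\sqrt N$, so per-node bounds suffice to set them. Any other choice affects only $\Theta$. Since $\Phi$ is closed, (14) also shows that every limit point of the outputs is a consensual optimal solution.

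The proof rests on two lemmas. The first says that the test is sound, and the second that it accepts every run with enough averaging.

**Lemma 3.2.** *If all nodes hold the same nonempty record $(j,K,\hat u)$, then their outputs have error at most $\Theta/K$.*

*Proof.* All nodes used the same $K$ in stage $j$, so their outputs come from a proper run of Algorithm 1. All of them accepted, and the maximum seen by a node includes its own value. Hence $(WQ)_i\le0$ for every $i$, and $\sum_iQ_i=\sum_i(WQ)_i\le0$. Since $\|\mathbf x^K\|\ge\|J\mathbf x^K\|$ and $\|\mathbf u^K-\mathbf 1\otimes\hat u\|\ge\|P\mathbf u^K\|$, this implies (11). Theorem 2.3 applies. ∎

**Lemma 3.3.** *Consider a stage with $T\ge T_*:=2\chi\log_2(10N)$. Every flood in this stage gives the exact result at all nodes. If all nodes use the same $K$ and $T/K\ge4\chi$, then all nodes accept.*

*Proof.* A window of length $T$ has $\|W-J\|\le\delta:=2^{-T/\chi}<1/N$. All entries of $W$ are therefore positive. By Assumption 2.1, the window contains a time-respecting walk from any node to any other, so floods are exact.

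Now let $T\ge4\chi K$. Using $2^K\ge2K$,

$$\delta=2^{-T/(2\chi)}\cdot2^{-T/(2\chi)}\le\frac{4^{-K}}{10N}\le\frac1{40NK^2}. \tag{16}$$

Let $\bar u=\frac1N\sum_iu_i^K$. Every coordinate of $\hat u-\bar u$ is an entry of $(W-J)\mathbf u^K$, and different coordinates come from different entries. Hence $\|\hat u-\bar u\|\le\delta\|P\mathbf u^K\|$, and

$$\|\mathbf u^K-\mathbf 1\otimes\hat u\|^2\le(1+N\delta^2)\|P\mathbf u^K\|^2\le2\|P\mathbf u^K\|^2.$$

Combining this with (8) gives

$$\sum_iQ_i\le-\tfrac3{10}D+\tfrac14\|P\mathbf x^K\|^2\le-\tfrac1{20}D.$$

Combining it with (9) gives

$$\|Q\|\le\sum_i|Q_i|\le\sum_k\|\mathbf r^k\|\|\mathbf x^k\|+\tfrac14KD+\tfrac12KD\le2K^2D.$$

Both the margin of the test and its averaging error are thus proportional to $D$. By (16), for every $i$,

$$(WQ)_i\le\frac1N\sum_lQ_l+\delta\|Q\|\le-\frac D{20N}+\frac{2K^2D}{40NK^2}=0.\qquad∎$$

### 3.1 Proof of Theorem 3.1

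Let $j_0$ be the first stage with $2^{j_0}\ge T_*$, so that $2^{j_0}<2T_*$. In line 1 of this stage, either all records already agree or every node empties its record. From then on floods are exact. The nodes therefore use the same $K$, accept or reject together, and never discard a record again.

For $j\ge j_0$, let $K_j$ be the value used in stage $j$, and let $K_j^{\rm rec}$ be the recorded value at the end of that stage. We claim that the record is then nonempty and that

$$K_j^{\rm rec}\ge\min\Big\{4^{j-j_0},\ \frac{2^j}{16\chi}\Big\}. \tag{17}$$

Suppose stage $j$ is rejected. By Lemma 3.3, $K_j>2^j/(4\chi)>1$. The record was therefore nonempty, and it is kept. Thus $K_j^{\rm rec}\ge K_j/4>2^j/(16\chi)$.

Suppose stage $j$ is accepted. If $j=j_0$, then $K_j^{\rm rec}\ge1$, which gives (17). If $j>j_0$, then $K_j^{\rm rec}=\min\{4K_{j-1}^{\rm rec},2^j\}$, and (17) follows by induction.

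Stage $j$ ends after round $6(2^{j+1}-1)$. If $j$ is the last stage completed by round $t$, then $2^j>t/24$. For $t\ge24T_*$ this gives $j\ge j_0$, and (17) yields

$$K_j^{\rm rec}\ge\min\Big\{\Big(\frac t{48T_*}\Big)^2,\ \frac t{384\chi}\Big\}.$$

Lemma 3.2 now proves (14).

Finally, put $a=\Theta/\epsilon$ and $b=\log_2(10N)>4$. Then $96b\sqrt a\le384a+6b^2$ and $48b\le12b^2$. So under (15), the bound (14) applies and is at most $\epsilon$. ∎

**Remark 3.2.** From stage $j_0$ on, the values $K_j$ are nondecreasing powers of two. A value is repeated only after a rejection, and each repetition doubles $q$. Hence each value is used at most $\lceil\log_24\chi\rceil+1$ times. Until the record reaches $\Theta/\epsilon$, we also have $K_j\le\max\{1,4\Theta/\epsilon\}$. By (3), accuracy $\epsilon$ therefore costs $\mathcal O(\epsilon^{-1/2})$ gradients and $\mathcal O(\epsilon^{-1})$ matrix-vector products per node. The network enters these counts only through a factor $\mathcal O(\log2\chi)$ and the $\epsilon$-independent work before stage $j_0$.

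## 4 Dual Consensus for Resource Sharing

Consider (2), with $\mathcal K$ a closed convex cone, and put $g(\boldsymbol\xi)=\sum_i(B_i\xi_i-b_i)$. Assume that there are a solution $\boldsymbol\xi^*$, with value $\Phi^*$, and a multiplier $y^*\in\mathcal K^\circ$ such that $\Phi(\boldsymbol\xi)+\langle y^*,g(\boldsymbol\xi)\rangle\ge\Phi^*$ for all $\boldsymbol\xi$.

We use the standard device of giving each node a share $v_i$ of the resource. The constraint becomes

$$B_i\xi_i-v_i-b_i\in\mathcal K\quad(i\in\mathcal N),\qquad J\mathbf v=0.$$

It is satisfied by $\boldsymbol\xi^*$ and $v_i^*=B_i\xi_i^*-b_i-g(\boldsymbol\xi^*)/N$.

Node $i$ applies the local step (4) to the variable $(\xi_i,v_i)$, with $A_i=[B_i,\,-I]$, $\mathcal K_i=\mathcal K$ and $\kappa_i=\gamma$. Its center is $(\xi_i^{k-1},c_i^{k-1})$, where $\xi_i^0=0$. The step returns $(\xi_i^k,v_i^k)$. The node then forms the scaled dual estimate

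$$y_i^k=c_i^{k-1}-v_i^k.$$

The sequence $\mathbf y^k$, with $\mathbf y^0=0$, replaces $\mathbf x^k$ in lines 2 and 3 of Algorithm 1, in (11), and in the test of Algorithm 2. The output is $\bar{\boldsymbol\xi}=\frac1K\sum_k\boldsymbol\xi^k$.

**Theorem 4.1.** *Let $R\ge\|(\boldsymbol\xi^*,\mathbf v^*)\|$ and $Y\ge\|y^*\|$. Theorems 2.3 and 3.1 hold for these modified algorithms with*

$$\operatorname{Err}(\boldsymbol\xi)=|\Phi(\boldsymbol\xi)-\Phi^*|+Y\,d_{\mathcal K}(g(\boldsymbol\xi)),\qquad\Theta=3\gamma R^2+\frac{18NY^2}\gamma.$$

*Proof.* Lemma 2.2 and the analysis of the test hold for any driving sequence. It suffices to show that (11) implies $\operatorname{Err}(\bar{\boldsymbol\xi})\le\Theta/K$.

Here $\mathbf r^k=\mathbf c^{k-1}-\mathbf y^k=\mathbf v^k$. With $\bar{\mathbf v}=\frac1K\sum_k\mathbf v^k$, Lemma 2.2 gives $J\mathbf y^K=-KJ\bar{\mathbf v}$. Using $J\mathbf v^*=0$ and (11),

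$$\sum_k\langle\mathbf c^{k-1}-\mathbf v^k,\mathbf v^k-\mathbf v^*\rangle=\sum_k\langle\mathbf r^k,\mathbf y^k\rangle-\langle P\mathbf u^K,\mathbf v^*\rangle\le\|\mathbf v^*\|^2-\tfrac{K^2}4\|J\bar{\mathbf v}\|^2.$$

Telescoping gives $\sum_k\langle\boldsymbol\xi^{k-1}-\boldsymbol\xi^k,\boldsymbol\xi^k-\boldsymbol\xi^*\rangle\le\frac12\|\boldsymbol\xi^*\|^2$. Put $\Delta=\Phi(\bar{\boldsymbol\xi})-\Phi^*$ and $d_i=d_{\mathcal K}(B_i\bar\xi_i-\bar v_i-b_i)$. Summing (5) over $i$, we obtain

$$\Delta+\frac{\gamma K}4\Big(\|J\bar{\mathbf v}\|^2+\sum_id_i^2\Big)\le\frac{3\gamma R^2}K.$$

The distance to a convex cone is subadditive, so $d:=d_{\mathcal K}(g(\bar{\boldsymbol\xi}))\le\sum_id_i+\sqrt N\|J\bar{\mathbf v}\|$. Hence $d^2\le2N\big(\|J\bar{\mathbf v}\|^2+\sum_id_i^2\big)$. Since $\Delta\ge-Yd$,

$$\operatorname{Err}(\bar{\boldsymbol\xi})\le\Delta+3Yd\le\frac{3\gamma R^2}K+3Yd-\frac{\gamma K}{8N}d^2\le\frac\Theta K.\qquad∎$$

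## 5 Lower Bounds

We use the customary span model. Each node stores a subspace of primal vectors and a subspace of dual vectors, both initially $\{0\}$. It may enlarge them by applying $\nabla f_i$, $\operatorname{prox}_{\tau\rho_i}$ for any $\tau>0$, $x\mapsto A_ix-b_i$, $\mathcal P_{\mathcal K_i^\circ}$ or $A_i^\top$ to stored vectors. In each round it may send all of its primal vectors to its neighbors. Its output is a stored vector, selected in any way. Algorithm 1 is such a method, and the tests in Algorithm 2 only select among its runs.

The construction below adapts the chain instances of [22, 23, 24] and the rotating star of [5, 9] to our oracles and error measure.

**Theorem 5.1.** *Let $R,\Lambda,\Upsilon,\sigma>0$.*

*(a) Let $N=3m$ and $t\ge0$. There are connected undirected graphs with doubly stochastic weights satisfying Assumption 2.1 with $\chi=N$, and an instance of (1) with bounds $R$ and $\Lambda$, such that every span method has*

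$$\operatorname{Err}\ge\frac{\chi R\Lambda}{9(t+\chi)}$$

*after $t$ rounds, regardless of its local work.*

*(b) Let $S\ge0$. There is an instance with bounds $R$, $\Upsilon$ and $\|A_i\|\le\sigma$ such that every span method has*

$$\operatorname{Err}\ge\frac{\sigma R\Upsilon}{2(S+2)}$$

*after $S$ parallel multiplications by the matrices $A_i^\top$, regardless of its other operations.*

*Proof.* Write $x[l]$ for the $l$-th coordinate of $x$, and $e_l$ for the $l$-th unit vector. Define $E\in\mathbb R^{(n-1)\times n}$ by $(Ex)[l]=x[l+1]-x[l]$, so that $\|E\|\le2$ and $E^\top\mathbf 1=e_n-e_1$. Put $b=R/\sqrt{Nn}$. For $a>0$, let $\rho(x)=-a\,x[1]$ if $x[n]\le b$, and $\rho(x)=+\infty$ otherwise.

Both instances have $f_i=0$ and $b_i=0$, and both encode the problem $\min\{N\rho(x):Ex\ge0\}$. Its solution is $x^*=b\mathbf 1$, so $\|\mathbf x^*\|=R$ and $\Phi^*=-Nab$. In each case we give multipliers for which

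$$\mathcal L(\mathbf x)\ge-a\sum_ix_i[n]\quad\text{on }\operatorname{dom}\Phi. \tag{18}$$

This verifies (6). By (7), it also shows that $\operatorname{Err}(\mathbf x)\ge Nab$ whenever $x_i[n]=0$ for all $i$. Call the largest index of a nonzero coordinate in a node's primal memory the *depth* of that node.

(a) Split the nodes into groups $\mathcal N_1,\mathcal N_2,\mathcal N_3$ of size $m$. Let each graph be a star, with the center cycling through $\mathcal N_3$. Use the weights $V=I-\Omega/N$, where $\Omega$ is the Laplacian of the current star. Then $\|V-J\|=1-1/N\le2^{-1/N}$, so $\chi=N$ is valid.

A walk from $\mathcal N_1$ to $\mathcal N_2$, or back, takes at least $m$ rounds. Indeed, after entering $\mathcal N_3$, it can occupy only nodes that have been centers since it entered. It can leave $\mathcal N_3$ only when one of them becomes the center again.

Put $n=\lfloor t/m\rfloor+3$ and $a=\Lambda/(3\sqrt{Nn})$. Let $E_i$ consist of the odd rows of $E$ for $i\in\mathcal N_1$, the even rows for $i\in\mathcal N_2$, and no rows for $i\in\mathcal N_3$. Let $\rho_i$ be $\rho$ plus the indicator of $\{E_ix\ge0\}$. Take $A_i=0$, $\theta_i^*=0$ and

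$$\lambda_i^*=3aE_i^\top\mathbf 1-a(e_n-e_1).$$

These vectors sum to zero. Their entries are at most $3a$ in absolute value, so $\|\boldsymbol\lambda^*\|\le\Lambda$. On $\operatorname{dom}\Phi$ we have $\mathcal L(\mathbf x)=\sum_i(3a\mathbf 1^\top E_ix_i-a\,x_i[n])$, which gives (18).

The prox map of $\rho_i$ splits over the coordinate pairs given by the rows of $E_i$ and the remaining single coordinates. A zero block stays zero unless it contains coordinate 1. Hence a node can raise its own depth to $l\ge2$ only if it holds row $l-1$. For $l\ge3$, it must already have depth $l-1$.

Let $t_l$ be the number of rounds elapsed when depth $l$ first appears. For $l\ge2$, the first node to reach depth $l+1$ must have received depth $l$ along a walk from the opposite group. Thus $t_{l+1}\ge t_l+m$, and $t_n\ge(n-2)m>t$. The error after $t$ rounds is therefore at least $Nab=R\Lambda/(3n)$. The claim follows from $n\le3(t+\chi)/\chi$.

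(b) Put $n=S+2$ and $a=\sigma\Upsilon/(2\sqrt{Nn})$. Give every node $\rho_i=\rho$, $A_i=\frac\sigma2E$ and $\mathcal K_i=\mathbb R_+^{n-1}$. Take $\boldsymbol\lambda^*=0$ and $\theta_i^*=-\frac{2a}\sigma\mathbf 1$. Then $\|\theta_i^*\|\le\Upsilon_i:=\Upsilon/\sqrt N$, and (18) holds with equality.

The prox map can create only coordinate 1, and each parallel multiplication by the $A_i^\top$ raises the largest depth by at most one. All depths therefore stay below $n$, and the error is at least $Nab=\sigma R\Upsilon/(2n)$. ∎

**Remark 5.1.** The gradient count is optimal by Nesterov's example [22, Section 2.1.2]. For each $G$, it is an $L$-smooth convex quadratic whose gradient raises the depth by at most one. Its suboptimality is at least $3L\|x^*\|^2/(32(G+1)^2)$ at every vector supported on the first $G$ coordinates. Giving this function to all nodes shows that $\operatorname{Err}\ge3LR^2/(32(G+1)^2)$ after $G$ parallel gradient evaluations.

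## 6 Conclusion

Private conic constraints over a time-varying network can be handled in $\mathcal O(\chi R\Lambda/\epsilon)$ rounds, and no span method does better in the worst case. The growing averaging phases of earlier methods are unnecessary, because after a warm start the averaging error is controlled by the disagreement of the iterates. The same estimate yields a certificate that the nodes can check without knowing the network.

In our analysis, not knowing the network costs a constant factor and an additive $\mathcal O(\chi\log^2N)$ in rounds, and a factor $\mathcal O(\log2\chi)$ in the leading terms of the local work. We do not know whether the last two costs are necessary.

## References

[1] N. S. Aybat and E. Yazdandoost Hamedani. A primal-dual method for conic constrained distributed optimization problems. arXiv:1607.02536, 2016.

[2] N. S. Aybat and E. Yazdandoost Hamedani. A distributed ADMM-like method for resource sharing over time-varying networks. *SIAM J. Optim.*, 2019.

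[3] E. Yazdandoost Hamedani and N. S. Aybat. A decentralized primal-dual method for constrained minimization of a strongly convex function. *IEEE Trans. Automat. Control*, 2022.

[4] V. Khatana and M. V. Salapaka. DC-DistADMM: ADMM algorithm for constrained distributed optimization over directed graphs. arXiv:2003.13742, 2020.

[5] D. Kovalev, E. Gasanov, A. Gasnikov and P. Richtárik. Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks. *NeurIPS*, 2021.

[6] H. Li and Z. Lin. Accelerated gradient tracking over time-varying graphs for decentralized optimization. *JMLR*, 2024.

[7] H. Ye and X. Chang. Optimal decentralized composite optimization for strongly convex functions. *JMLR*, 2025.

[8] Y.-U. Kim and H.-S. Ahn. Distributed optimization with coupled constraints over time-varying digraph. arXiv:2604.10422, 2026.

[9] D. Kovalev, E. Borodich, A. Gasnikov and D. Feoktistov. Lower bounds and optimal algorithms for non-smooth convex decentralized optimization over time-varying networks. arXiv:2405.18031, 2024.

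[10] G. Lan, S. Lee and Y. Zhou. Communication-efficient algorithms for decentralized and stochastic optimization. *Math. Program.*, 2020.

[11] G. Lan, Y. Ouyang and Y. Zhou. Graph topology invariant gradient and sampling complexity for decentralized and stochastic optimization. *SIAM J. Optim.*, 2023.

[12] D. Yarmoshik, N. T. Nguyen, A. Rogozin and A. Gasnikov. Decentralized optimization with mixed affine constraints. arXiv:2602.04479, 2026.

[13] E. Obzherin et al. Decentralized optimization with cross-coupled mixed affine constraints. arXiv:2609.33021, 2026.

[14] P. Tseng. On accelerated proximal gradient methods for convex-concave optimization. Manuscript, 2008.

[15] J. Zhang and P. Jaillet. Multi-timescale primal dual hybrid gradient with application to distributed optimization. arXiv:2506.15387, 2025.

[16] D. Kovalev and E. Borodich. On linear convergence in smooth convex-concave bilinearly-coupled saddle-point optimization: lower bounds and optimal algorithms. Preprint, 2024.

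[17] M. Zhu and S. Martínez. Discrete-time dynamic average consensus. *Automatica*, 2010.

[18] A. Falsone and M. Prandini. Distributed decision-coupled constrained optimization via Proximal-Tracking. *Automatica*, 2022.

[19] D. Kempe, A. Dobra and J. Gehrke. Gossip-based computation of aggregate information. *FOCS*, 2003.

[20] V. Yadav and M. V. Salapaka. Distributed protocol for determining when averaging consensus is reached. *Allerton Conference*, 2007.

[21] A. Nedić and A. Ozdaglar. Distributed subgradient methods for multi-agent optimization. *IEEE Trans. Automat. Control*, 2009.

[22] Y. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.

[23] Y. Arjevani and O. Shamir. Communication complexity of distributed convex learning and optimization. *NIPS*, 2015.

[24] Y. Ouyang and Y. Xu. Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. *Math. Program.*, 2021.

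## 7 Appendix

### 7.1 Proof of Theorem 1.1

**Lemma 7.1.** *In the setting of Definition 1, every path $x(\cdot)$ and every $w$ satisfy*

$$g(\bar p_M)-g(w)\le\int_0^1\langle F_g(s,x(s)),\,x(s)-w\rangle\,ds+\frac{2\ell\|w\|^2}{M^2}.$$

*Proof.* Put $\alpha_j=s_j-s_{j-1}=\frac{2j}{M(M+1)}$ and $\beta=\frac{4\ell}{M(M+1)}$. Then $2\ell\alpha_j/j=\beta$ and $\ell\alpha_j^2/s_j\le\beta$. Moreover,

$$s_j\bar p_j=s_{j-1}\bar p_{j-1}+\alpha_jp_j,\qquad\bar p_j-\hat p_j=\frac{\alpha_j}{s_j}(p_j-p_{j-1}).$$

Let $g_j\le g$ be the linearization of $g$ at $\hat p_j$. By smoothness,

$$\begin{aligned}s_jg(\bar p_j)&\le s_{j-1}g_j(\bar p_{j-1})+\alpha_jg_j(p_j)+\tfrac\beta2\|p_j-p_{j-1}\|^2\\&\le s_{j-1}g(\bar p_{j-1})+\alpha_jg(w)+\alpha_j\langle\nabla g(\hat p_j),p_j-w\rangle+\tfrac\beta2\|p_j-p_{j-1}\|^2.\end{aligned}$$

Let $I_j$ be the part of the integral over $(s_{j-1},s_j]$. On that interval, the integrand is a fixed convex quadratic function of $x(s)$. Jensen's inequality gives

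$$\begin{aligned}I_j&\ge\alpha_j\langle\nabla g(\hat p_j),p_j-w\rangle+\beta\langle p_j-p_{j-1},p_j-w\rangle\\&=\alpha_j\langle\nabla g(\hat p_j),p_j-w\rangle+\tfrac\beta2\big(\|p_j-p_{j-1}\|^2+\|p_j-w\|^2-\|p_{j-1}-w\|^2\big).\end{aligned}$$

Therefore

$$s_jg(\bar p_j)-s_{j-1}g(\bar p_{j-1})-\alpha_jg(w)\le I_j+\tfrac\beta2\big(\|p_{j-1}-w\|^2-\|p_j-w\|^2\big).$$

Sum over $j$, and use $s_0=0$, $s_M=1$, $p_0=0$ and $\beta/2\le2\ell/M^2$. ∎

We now prove the theorem. For $s\in(\frac{k-1}K,\frac kK]$, (4) and the subgradient inequality give

$$\rho_i(x_i(s))-\rho_i(w)+\big\langle F_{f_i}(s,x_i(s))+F_{h_i}(s,x_i(s)),\,x_i(s)-w\big\rangle\le\gamma\langle c_i^{k-1}-x_i(s),\,x_i(s)-w\rangle.$$

Integrate this over $(0,1]$. The right side is concave in $x_i(s)$, so its integral is at most $\frac\gamma K\sum_k\langle c_i^{k-1}-x_i^k,x_i^k-w\rangle$.

The mean of the whole path is $\bar x_i$, and $h_i(w)=0$. Apply Jensen's inequality to $\rho_i$, and Lemma 7.1 to $f_i$ and $h_i$. The integral of the left side is then at least

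$$\Phi_i(\bar x_i)+h_i(\bar x_i)-\Phi_i(w)-\Big(\frac{2L_i}{G_i^2}+\frac{\kappa_iK\sigma_i^2}{S_i^2}\Big)\|w\|^2.$$

By (3), each of the two fractions is at most $\gamma/K$. This proves (5). ∎

### 7.2 Proof of Lemma 2.1

(a) The first two properties are immediate. The choice of $\chi$ gives $\alpha^\chi\le1/(2C)$. Hence, for $q\ge\chi$,

$$C\alpha^q\le C(2C)^{-q/\chi}\le2^{-q/\chi}.$$

(b) In each round, let every node split its value equally among itself and its out-neighbors. This applies a column stochastic matrix whose positive entries are at least $1/N$. Let $C_1$ and $C_2$ be the products of these matrices over the first $\lfloor q/2\rfloor$ and the last $\lceil q/2\rceil$ rounds of the window.

In the first half, the nodes run push-sum [19], which applies $H=\operatorname{diag}(C_1\mathbf 1)^{-1}C_1$. In the second half, they spread the residual $\mathbf x-H\mathbf x$ by $C_2$ and add it back. The resulting matrix is

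$$W=H+C_2(I-H).$$

Since $H\mathbf 1=\mathbf 1$ and $\mathbf 1^\top C_2=\mathbf 1^\top$, property 1 holds. Property 2 holds by construction. A direct computation gives

$$W-J=C_2P+(I-C_2)(H-J),\qquad H-J=\operatorname{diag}(C_1\mathbf 1)^{-1}C_1P. \tag{19}$$

The set of nodes reached from a given node grows every $\nu$ rounds until it equals $\mathcal N$. A product over $N\nu$ rounds therefore has all entries at least $\eta=N^{-N\nu}$. Subtracting $\eta\mathbf 1\mathbf 1^\top$ from this product shows that it contracts the $\ell_1$ norm of zero-sum vectors by a factor at most $1-\eta$.

Consequently, for $q\ge2N\nu$, all entries of $C_1\mathbf 1$ are at least $\eta$, and

$$\|C_1P\|,\ \|C_2P\|\le\sqrt N\,(1-\eta)^{\lfloor q/(2N\nu)\rfloor}.$$

Also $\|C_2\|\le\sqrt N$. By (19), $\|W-J\|$ decays geometrically in $q$, uniformly over all windows. The computation in (a) then gives a finite $\chi$. ∎
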